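\documentclass[aps,prd,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}

\begin{document}

\title{Which quadratic topological terms are related by compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the BF and Chern-Simons terms become, at the quantum
level, upon compactification on an arbitrary closed oriented manifold.
The fusion, braiding and spin of the resulting charges are always those
of a product of blocks from a short list. Every such product occurs,
with a proviso for even Chern-Simons levels in some dimensions above
five. A Chern-Simons term never descends from a BF term. At odd level it
is, in every dimension $d$ where it exists, the reduction of a single
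higher Chern-Simons term, with no other sector left. The proof requires
a new family of manifolds. At even level the parent dimension is at
least $2d+1$, with equality exactly for $d=3,7,15$. Consequences for
mass generation and statistical transmutation are discussed.
\end{abstract}

\pacs{11.10.Kk, 11.15.-q, 11.25.Mj, 02.40.Re}
\maketitle

{\bf 1.} Two kinds of topological terms in $d$ spacetime dimensions are
quadratic in compact Abelian gauge fields. The first is
\begin{equation}
\BF_j(k)=\frac{k}{2\pi}\int B\wedge dA ,
\label{bf}
\end{equation}
where $A$ has rank $j$, $B$ has rank $d-1-j$, and the level $k$ is an
integer. The second exists for $d\equiv3\pmod4$ and involves one field
of rank $(d-1)/2$,
\begin{equation}
\CS(k)=\frac{k}{4\pi}\int C\wedge dC .
\label{cs}
\end{equation}
For $d=3$, (\ref{cs}) gives a mass to the photon \cite{DJT} and
fractional statistics to its sources. For $d=4$ and $j=1$, (\ref{bf}) is
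the term of Cremmer and Scherk \cite{CrSc}. Both have been quantized in
higher dimensions \cite{BFrefs,Witten,Monnier}.

Barcelos-Neto and Marino \cite{BM} arranged these terms in a sequence,
in which each member comes from a higher one by compactification. They
reduced the classical actions on circles and singled out, in each
dimension, a term that generates the lower ones. That analysis does not
follow the levels, and each step produces other terms besides the
desired one. Moreover, as we shall see, the step that leads to the
three-dimensional Chern-Simons term needs two independent fields to be
identified.

The reduction on a {\em given} manifold has since been understood at the
quantum level. Torsion cycles are known to produce BF couplings
\cite{CIM,HLRR}, and compactifications of compact form fields have been
treated systematically \cite{EGSW}. The closest work to ours is that of
Gukov, Hsin and Pei \cite{GHP}, who obtained the operators of the reduced
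seven-dimensional Chern-Simons theory from the cohomology of the internal
space. It is also known that spherical reductions cannot produce anyons,
while manifolds with an intersection form can \cite{defects}.

Here we address the inverse problem, which to our knowledge has not been
solved: which theories can be reached as the internal manifold and the
parent dimension vary? Statement (A) below lists the descendants of each
term. Statement (B) provides manifolds that link the Chern-Simons terms
of odd level exactly, in all dimensions. Statement (C) gives a sharp
obstruction at even level.

\bigskip
{\bf 2.} Let us begin with two examples. Take (\ref{bf}) in four
dimensions with $j=1$, on a circle of unit length with coordinate $y$.
The zero modes $A=a+\phi\,dy$ and $B=b+a'\wedge dy$ give
\begin{equation}
\frac{k}{2\pi}\int\left(a'\wedge da+b\wedge d\phi\right).
\end{equation}
This is $\BF_1(k)\times\BF_0(k)$, where a product denotes decoupled
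theories. Nothing in the reduction sets $a'=a$. On the other hand, take
(\ref{cs}) in seven dimensions on $\CP^2$, with $C=c\wedge\omega$ and
$\omega$ the harmonic two-form of unit period. One obtains the
three-dimensional $\CS(k)$ and nothing else \cite{GHP}.

To compare quantum theories we use their charges. Let $G_j$, for
$0\le j\le d-1$, be the fusion group of the $j$-dimensional Wilson
operators. Two operators that link once acquire the phase
$e^{2\pi i\ell}$, where
\begin{equation}
\ell:G_j\times G_{d-1-j}\to\mathbb{Q}/\Z
\end{equation}
is a perfect pairing. For $d\equiv3\pmod4$ the operators of dimension
$(d-1)/2$ also have a spin $h$, with $h(x+y)=h(x)+h(y)+\ell(x,y)$.

The theory $\BF_j(k)$ has an electric and a magnetic group $\Z_k$, in
dimensions $j$ and $d-1-j$. Their generators have $\ell=1/k$ with each
other, and no self-linking or spin. Thus $\BF_j=\BF_{d-1-j}$, and we
take $\BF_j$ to be trivial when $j<0$ or $j>d-1$. The theory
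$\CS(\pm k)$ has the single group $\Z_k$, with $\ell(x,y)=\pm xy/k$ and
$h(x)=\pm x^2/2k$. For odd $k$ this term needs a Wu structure
\cite{Monnier}. Then $h$ is defined only modulo $1/2$, and we keep only
$\ell$.

{\em We identify two theories when these data are isomorphic.} This
ignores invertible factors. It also ignores framing signs of operators
outside the middle dimension, such as whether a point charge in $d=4$ is
a fermion.

Now put a term of level $k\ge2$ in $D$ dimensions on
$\mathbb{R}^d\times X$. Here $X$ is a closed, connected, oriented smooth
manifold of dimension $n=D-d>0$. The reduction rule is the one used in
\cite{GHP}, and we recall its origin. A Wilson operator of a field of
rank $r$ is supported on an $r$-cycle modulo $k$. It looks
$j$-dimensional when the cycle is $\gamma\times z$, with $\gamma$ a
closed $j$-surface in $\mathbb{R}^d$ and $z\in H_{r-j}(X;\Z_k)$. The
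linking number of $\gamma\times z$ with $\gamma'\times z'$ is, up to
sign, that of $\gamma$ with $\gamma'$ times the intersection number
$z\cdot z'$.

For the parent $\BF_r(k)$, Poincar\'e duality pairs the operators of $A$
perfectly with those of $B$. Hence every summand $\Z_t$ in a cyclic
decomposition of $H_{r-j}(X;\Z_k)$ yields one factor $\BF_j(t)$.

For the parent $\CS(k)$ we have $r=(D-1)/2$, and duality gives
\begin{gather}
G_j=H^{i_0+j}(X;\Z_k),\qquad i_0=\frac{n-d+1}{2},
\label{window}\\
\ell(x,y)=\pm\frac1k\int_X x\cup y,\qquad
h(x)=\frac1{2k}\int_X\mathcal P(x).
\label{lh}
\end{gather}
The sign depends only on the degrees, and is positive in the middle
degree when $4\,|\,n$. The Pontryagin square $\mathcal P$, defined for
even $k$, is a lift of $x\cup x$ to $\Z_{2k}$ \cite{Pont}. It enters
because a Wilson operator is a $\Z_k$ background $b$, with framing
anomaly $\mathcal P(b)/2k$ \cite{anom}. For $b=\beta\times x$, with
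$\beta$ an integral class, one has
$\mathcal P(b)=\beta^2\times\mathcal P(x)$.

Let $\kappa$ be the largest power of $2$ that divides $k$, and let $t$
denote any divisor of $k$. We introduce the following blocks in $d$
dimensions:
\begin{itemize}
\item[(a)] $\BF_j(k)$, for $0\le j\le d-1$;
\item[(b)] $\BF_j(t)\times\BF_{j+1}(t)$, for $-1\le j\le d-1$;
\item[(c)] $\BF_{d/2-1}(t)$ if $d\equiv0\pmod4$, and $\BF_{d/2-1}(2)$ if
$d\equiv2\pmod4$ and $k$ is even;
\item[(d)] $\CS(k)$ and $\CS(-k)$, if $d\equiv3\pmod4$;
\item[(e)] $\CS(\kappa)\times\CS(-\kappa)\times\BF_{(d-3)/2}(\kappa)$,
if $d\equiv3\pmod4$ and $k$ is even.
\end{itemize}

\medskip\noindent
{\bf (A)} {\em The $d$-dimensional descendants of the BF terms of level
$k$ are exactly the products of blocks (a) and (b). Every descendant of a
Chern-Simons term of level $k$ is a product of blocks (a)--(e).
Conversely, every such product descends from a Chern-Simons term of level
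$k$ if $k$ is odd, or $d\equiv0,1\pmod4$, or $d\in\{2,3,7,11\}$.}

\medskip
In particular, the sequence is closed under compactification on arbitrary
manifolds, and the list is exact for all levels when $d\le5$.

\bigskip
{\bf 3.} We first show that nothing else can descend. Let $T^i$ be the
torsion subgroup of $H^i(X;\Z)$, and $b_i$ the Betti number. The
universal coefficient sequence splits and gives
\begin{equation}
H^i(X;\Z_k)\cong\Z_k^{\,b_i}\oplus T^i/kT^i\oplus T^{i+1}[k],
\label{uct}
\end{equation}
where $T[k]$ is the subgroup killed by $k$. A free generator thus
contributes $\Z_k$ in one degree. A summand $\Z_\tau$ contributes
$\Z_t$, with $t=\gcd(\tau,k)$, in two adjacent degrees. The same holds in
homology. For a BF parent these are the blocks (a) and (b).

Consider a Chern-Simons parent. Below the middle dimension, each cyclic
summand of $G_j$ forms a BF factor with its dual in $G_{d-1-j}$. The free
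generators of degree less than $n/2$ therefore give blocks (a), and the
groups $T^i$ with $i<n/2$ give blocks (b). Only the middle degree remains.

Let $n=2m-1$, so that $d$ is even. Each cyclic summand of $T^m$ gives a
single factor $\BF_{d/2-1}(t)$. For $d\equiv0\pmod4$ this is block (c).
For $d\equiv2\pmod4$ the linking form on $T^m$ is skew, and this forces
$T^m\cong T\oplus T$ or $T\oplus T\oplus\Z_2$ \cite{Browder}. Since
$\BF_{d/2-1}=\BF_{d/2}$, the doubled part gives blocks (b). The last
summand gives block (c) if $k$ is even, and nothing otherwise.

Now let $n=2m$ and $H=H^m(X;\Z_k)$. Write $H^m(X;\Z)=L\oplus T^m$ with
$L$ free. The intersection form $Q$ on $L$ is unimodular, so $H$ is the
orthogonal sum of $L/kL$ and its orthogonal complement $H'$.

We treat $L/kL$ first. If $m$ is odd, $Q$ has a symplectic basis and we
get blocks (a). If $m$ is even, then $h(x)=Q(x,x)/2k$, which depends only
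on $Q$ modulo $2k$. Over the $p$-adic integers, for every $p$, an odd
unimodular form is equivalent to the diagonal form with entries $\pm1$
and the same signature. An even one is equivalent to a sum of hyperbolic
planes \cite{CoSl}. By the Chinese remainder theorem these equivalences
hold modulo $2k$. We get blocks (d) in the first case and blocks (a) in
the second.

The complement $H'$ contains $I=T^m/kT^m$, which is a direct summand by
(\ref{uct}). Both $\ell$ and $h$ vanish on $I$, since the product of
integral torsion classes integrates to zero. Duality gives
$T^{m+1}\cong T^m$, so $|H'|=|I|^2$. Any complement of $I$ in $H'$ is
then dual to $I$. Choose a basis $e_a$ of $I$, with prime power orders
$t_a$, and a dual basis $f_a$ of the complement, so that
\begin{equation}
\ell(e_a,f_b)=\delta_{ab}/t_a .
\end{equation}
If $a<b$ and $\ell(f_a,f_b)\neq0$, we cancel this pairing by adding a
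multiple of $e_a$ to $f_b$. That multiple is killed by $t_b$, because
$\ell(f_a,f_b)$ is. Hence $H'$ is an orthogonal sum of planes
$\langle e,f\rangle\cong\Z_t^2$.

By (\ref{uct}), each plane comes with a summand $\Z_t$ in degree $m-1$,
that is, with a factor $\BF_{(d-3)/2}(t)$. If $f$ can be chosen without
self-linking or spin, the plane is $\BF_{(d-1)/2}(t)$, and the two factors
form a block (b). Let us see when this is so.

Suppose $m$ is odd. For odd $k$, antisymmetry gives $f\cup f=0$. For even
$k$ we use that $\mathcal P$ is additive in odd degree and that
$\mathcal P(-f)=\mathcal P(f)$ \cite{Pont}. Then $2\mathcal P(f)=0$ in
$\Z_{2k}$, so its reduction $f\cup f$ vanishes modulo $k$. The plane is
always of BF type.

Suppose $m$ is even. The shift $f\to f-e$ changes $\ell(f,f)$ by $-2/t$
and $h(f)$ by $-1/t$. For odd $t$, repeated shifts make $\ell(f,f)$
vanish, and $h(f)$ with it. For $t$ a power of $2$ they bring $h(f)$ to
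$0$ or to $1/2t$, according as $t\,\ell(f,f)$ is even or odd.

The odd case requires $t=\kappa$. Indeed, the integral Bockstein of $f$
is killed by $t$, so it is also the Bockstein of a class in
$H^m(X;\Z_t)$. Let $f_0\in H$ be the image of that class under
$\Z_t\subset\Z_k$. Then $f=f_0+u+e'$, with $u\in L/kL$ and $e'\in I$ both
killed by $t$. The class $f_0+u$ is represented by $k/t$ times an
integral cochain, and therefore
\begin{equation}
t\,\ell(f,f)=\frac kt\,N+2t\,\ell(f_0+u,e')\pmod t
\end{equation}
for some integer $N$. This is even when $t<\kappa$.

Finally, if $t=\kappa$ and $h(f)=1/2\kappa$, the generators $f$ and
$f-e$ are orthogonal and have spins $\pm1/2\kappa$. The plane is
$\CS(\kappa)\times\CS(-\kappa)$, and we have found block (e). This proves
that the list is exhaustive.

\bigskip
{\bf 4.} We turn to the converse. In degrees strictly between $0$ and
$n$, the cohomology of a connected sum is the orthogonal sum of those of
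the summands. It is therefore enough to realize each block by itself, in
one common dimension $n$, with the degrees $0$ and $n$ playing no role.

For $n\ge5$ and $1\le i\le(n-1)/2$ we need a manifold $N(i,t)$ whose only
homology between degrees $0$ and $n$ is one $\Z_t$ in degree $i$ and one
in degree $n-1-i$. The complex $S^1\cup_te^2$ embeds in $S^5$, so its
suspension $S^i\cup_te^{i+1}$ embeds in $S^{i+4}\subset S^{n+1}$. Let
$N(i,t)$ be the boundary of a smooth regular neighborhood. Alexander
duality and the Mayer-Vietoris sequence give the required homology.

For a BF parent take $r=d+1$ and $n\ge2d+4$. The manifolds
$S^i\times S^{n-i}$, with $2\le i\le d+1$, give all blocks (a). The
manifolds $N(i,t)$, with $1\le i\le d+1$, give all blocks (b). Their
remaining homology lies above degree $r$ and does not contribute.

For a Chern-Simons parent take $n\ge\max(d+3,5)$, with
$n+d\equiv3\pmod4$. Then $i_0\ge2$ in (\ref{window}). Block (a) comes
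from $S^i\times S^{n-i}$ with $i=i_0+j$. Block (b) is unchanged by
$j\to d-2-j$, so we may assume $j\le(d-2)/2$, and it comes from
$N(i_0+j,t)$. Block (e) cannot appear in its place. That block contains a
class with odd square, whereas a hypersurface of a sphere has vanishing
Wu classes.

For $d\equiv0\pmod4$ we have $n=2m-1$ with $m$ even. Plumb $t-1$ copies
of the tangent disc bundle of $S^m$ in a chain. The intersection matrix
is the Cartan matrix $A_{t-1}$, whose cokernel is $\Z_t$. The boundary
has $H_{m-1}=\Z_t$ and no other intermediate homology, so it gives block
(c). For $d=2$ we take $n=5$ and use $SU(3)/SO(3)$, whose only
intermediate homology is $H_2=\Z_2$.

For $d=3,7,11$ we take $n=16$. The octonionic plane $\OP^2$, with its two
orientations, gives the blocks (d). For block (e), recall that
$\OP^2\#\overline{\OP^2}$ is an $S^8$ bundle over $S^8$, with a section
of odd self-intersection. Join $\kappa$ parallel fibers by tubes. This
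gives a sphere $\Sigma$ with trivial normal bundle, on which we do
surgery.

The complement of $\Sigma$ has $H_7=\Z_\kappa$, and its $H_8=\Z$ is
generated by the fiber. The surgery kills $\kappa$ times the fiber, so
the new manifold has $H_7=H_8=\Z_\kappa$ and no other intermediate
homology. The section meets $\Sigma$ an even number of times. Its class
modulo $2$ thus lies in the complement of $\Sigma$, and survives with odd
self-intersection. Since the torsion has order $\kappa$, the dual class
lifts to $\Z_k$ coefficients. The resulting plane has an element of odd
square, so we obtain block (e).

To complete (A), it remains to realize block (d) for odd $k$ and
arbitrary $d\equiv3\pmod4$.

\bigskip
{\bf 5.} We need a manifold with one class in the middle degree and no
others nearby. The complex, quaternionic and octonionic projective spaces
serve only for $d\le15$. Rational projective planes are natural
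candidates for larger $d$, but Kennard and Su \cite{KS} found them only
up to dimension $256$ and left open whether there are infinitely many.
Here, however, classes far from the middle are harmless. Set
$R=\Z[1/2]$.

\medskip\noindent
{\bf (B)} {\em For every $w$ there is a closed, simply connected smooth
manifold $X$ of dimension $2m$, with $m$ even and $m>w$, such that
$H_*(X;R)$ is free, has rank one in degree $m$, and vanishes in the
degrees $i$ with $0<|i-m|\le w$.}

\medskip
The proof uses surgery with coefficients \cite{Kreck,local}, as does the
construction of rational projective planes. What has to be supplied is a
suitable bordism class of signature one.

For each $j\ge1$ there is a closed $4j$-manifold $M_j$, parallelizable
away from a point, with signature \cite{MK}
\begin{equation}
\sigma_j=a_j\,2^{2j+1}(2^{2j-1}-1)\,
\mathrm{num}\!\left(\frac{|\mathcal B_{2j}|}{4j}\right).
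\end{equation}
Here $\mathcal B_{2j}$ is a Bernoulli number, ``num'' is the numerator,
and $a_j$ is $1$ for even $j$ and $2$ for odd $j$. In particular
$\sigma_1=16$. The stable normal bundle of $M_j$ is pulled back from
$S^{4j}$, so its only nonzero Pontryagin number is $p_j$. For any bordism
class with this last property the signature is $s_jp_j$, where \cite{MS}
\begin{equation}
s_j=\frac{2^{2j}(2^{2j-1}-1)\,|\mathcal B_{2j}|}{(2j)!}.
\end{equation}

We use two consequences of the von Staudt-Clausen theorem. First, let $p$
be an odd prime with $(p-1)\,|\,2j$. Then $p$ divides the denominator of
$\mathcal B_{2j}$, and $2(2^{2j-1}-1)\equiv-1\pmod p$. Hence $p$ does not
divide $\sigma_j$. Second, let $j$ be a power of $2$. The exponent of $2$
is $-1$ in $\mathcal B_{2j}$ and $2j-1$ in $(2j)!$. Hence $s_j$ is a
quotient of odd integers.

Fix a power of two $q$ with $2q>w$, and let $\Omega$ be the oriented
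bordism ring. In the basis of monomial symmetric functions, the
Pontryagin numbers of the $4q$-dimensional products of spaces $\CP^{2i}$
form a triangular matrix \cite{MS}. Its diagonal entries are products of
the odd numbers $2i+1$. Some integer combination $\lambda$ of these
products therefore has $p_q$ odd and all other Pontryagin numbers zero.

The ring $\Omega\otimes R$ is detected by Pontryagin numbers
\cite{Milnor}. After multiplying $\lambda$ by the odd part of $p_q[M_q]$,
we may thus assume that
\begin{equation}
\lambda\in R\cdot[M_q]\quad\text{in }\Omega\otimes R .
\label{lambda}
\end{equation}
Its signature $u=s_qp_q[\lambda]$ is an odd integer.

Choose $l\ge4q$ divisible by $(p-1)/2$ for every prime $p$ dividing $u$.
Choose $0\le c<2q$ so that $l+c=vq$ with $v$ odd. The classes $\lambda^v$
and $M_l\times M_1^{\,c}$ have the same dimension $2m=4vq$. Their
signatures $u^v$ and $16^c\sigma_l$ are coprime. There are therefore
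integers $\alpha$ and $\beta$ for which
\begin{equation}
\Lambda=\alpha\,\lambda^v+\beta\,[M_l\times M_1^{\,c}]
\end{equation}
has signature one. By (\ref{lambda}), the product of $\Lambda$ with some
power of $2$ is represented by a manifold whose normal bundle is pulled
back from a bundle over
\begin{equation}
W=(S^{4q})^v\vee\left(S^{4l}\times(S^4)^c\right).
\end{equation}
The cells of the first piece have dimensions divisible by $4q$, while
$m=2vq$ with $v$ odd. Those of the second have dimension at most $4c$ or
at least $4l$, while $m=2(l+c)$. So $H_*(W)$ is free and vanishes for
$|i-m|<2q$.

We now remove the power of $2$. Let $E$ be the homotopy pullback of
\begin{equation}
BSO\longrightarrow BSO[1/2]\longleftarrow W[1/2],
\end{equation}
where $[1/2]$ denotes localization away from $2$. The map $W\to BSO$
factors through $E$. The fiber of $E\to W[1/2]$ has $2$-primary torsion
homotopy groups, so $H_*(E;R)\cong H_*(W;R)$.

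Both localized spaces are $3$-connected. The fiber of $E\to BSO$ is thus
simply connected, and its homotopy groups are $R$-modules. It follows
that $E$ is simply connected and that $H_*(BSO,E;\Z_2)=0$. By the Thom
isomorphism and the Hurewicz theorem, $2$ acts invertibly on the relative
bordism groups of the pair $(BSO,E)$.

The obstruction to representing $\Lambda$ by a manifold whose normal map
lifts to $E$ lies in one of these groups. It is killed by a power of $2$,
so it vanishes. Let $X\to E$ be such a representative.

By surgery we make $X$ connected and simply connected. Suppose that
$\pi_{i+1}(E,X)\otimes R$ is the lowest nonzero relative homotopy group.
By the Hurewicz theorem it equals $H_{i+1}(E,X;R)$, and so it is finitely
generated over $R$. If $i<m$, surgery on $i$-spheres kills its generators
and leaves the lower groups trivial \cite{Kreck}. We arrive at
\begin{equation}
\pi_i(E,X)\otimes R=0\qquad(i\le m).
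\label{conn}
\end{equation}
Thus $H_i(X;R)\cong H_i(W;R)$ for $i<m$. By Poincar\'e duality all of
$H_*(X;R)$ is free, and it has the required gaps on both sides of $m$.

Suppose that $b_m>1$. The intersection form is unimodular with signature
one, so it is indefinite and has a primitive null vector $z$ \cite{CoSl}.
Since $H_m(E;R)=0$, the Hurewicz theorem and (\ref{conn}) show that $z$
times some power of $2$ comes from $\pi_{m+1}(E,X)$. Represent it by an
embedded sphere, which is possible because $X$ is simply connected and
$m\ge3$.

The normal bundle of this sphere is stably trivial and has zero Euler
number. For even $m$ it is then trivial, and every stable framing comes
from a framing. We can therefore do surgery compatibly with the map to
$E$. Over $R$ the class is still primitive, so the surgery replaces $H_m$
by $z^\perp/z$ and changes no other homology group. Condition
(\ref{conn}) and the signature are preserved. Repeating this step gives
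$b_m=1$, which proves (B).

For odd $k$, the group $H^m(X;\Z_k)=\Z_k$ is generated by a class of
square $1$. Taking $w\ge(d+1)/2$ in (\ref{window}), we obtain block (d)
alone, in a dimension $n\ge d+3$. This completes the proof of (A).

\bigskip
{\bf 6.} Let us call a compactification an {\em exact link} if its result
is the single term $\CS(k)$, with $k\ge2$.

\medskip\noindent
{\bf (C)} {\em The parent of an exact link is a Chern-Simons term of the
same level, up to sign, in a dimension $D\ge2d+1$. For odd $k$, an exact
link exists for every $d\equiv3\pmod4$. For even $k$, one with $D=2d+1$
exists if and only if $d=3,7,15$. The least $D$ at even level is
$7,15,27,31$ for $d=3,7,11,15$, respectively.}

\medskip
The theory $\CS(k)$ has charges only in the middle dimension, and they
form a cyclic group. Each nontrivial block other than (d) has charges in
another dimension, or has a noncyclic group. By (A), the result must be a
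single block (d), which proves the claim about the parent.

With $n=2m$, equation (\ref{window}) now requires
\begin{equation}
H^i(X;\Z_k)=0\quad\text{for }0<|i-m|\le\frac{d-1}{2},
\label{gap}
\end{equation}
and $H^m(X;\Z_k)=\Z_k$. Since $H^0\ne0$, we need $m\ge(d+1)/2$, that is,
$D\ge2d+1$. Existence for odd $k$ is given by (B).

If $D=2d+1$ and $k$ is even, (\ref{uct}) and (\ref{gap}) show that $X$
has no $2$-torsion. Then $H^*(X;\Z_2)=\Z_2[x]/(x^3)$, with $x$ of degree
$m$. By Adams' theorem on the Hopf invariant \cite{Adams}, such a space
exists only for $m=1,2,4,8$. As $m$ is even, $d=2m-1$ is $3$, $7$ or
$15$. These cases are realized by $\CP^2$, $\HP^2$ and $\OP^2$. For
$d=11$ the value $D=23$ is excluded, and $\OP^2$ gives the next one,
$D=27$. This proves (C). The Hopf invariant also enters a different model
of higher-dimensional anyons, based on cohomotopy \cite{KSS}.

For odd $k$, the bound on $D$ disappears if one allows a twist by the
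symmetry $C\to-C$. Take
\begin{equation}
X=\CP^2\#(S^1\times S^3),
\end{equation}
and let $C$ change sign around $S^1$. The rule (\ref{window}) then holds
with twisted coefficients. Since $\pi_1=\Z$ acts by $-1$ and $2$ is
invertible modulo $k$, the groups $H^0$ and $H^1$ vanish. By duality, so
do $H^3$ and $H^4$. The Euler characteristic is $1$, so $H^2$ has $k$
elements, and it is generated by the class of $\CP^1$. This one manifold
thus links the terms of odd level in all the dimensions $3,7,11,\dots$.
For even $k$ the twisted $H^0$ is $\Z_2$, and the bound $D\ge2d+1$ still
holds.

\bigskip
{\bf 7.} The exact links also carry the mechanism of mass generation from
one dimension to another. Add a Maxwell term to the parent,
\begin{equation}
S=\int\left(-\frac1{2g^2}F\wedge*F+\frac k{4\pi}C\wedge dC\right),
\label{mcs}
\end{equation}
with $F=dC$. The field equation is $d{*F}=\pm\mu F$, with
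$\mu=kg^2/2\pi$. Iterating it gives the Klein-Gordon equation of mass
$\mu$. The squared Kaluza-Klein masses therefore exceed $\mu^2$ by
eigenvalues of the Laplacian of $X$, and the modes of mass $\mu$ come
from harmonic forms.

Write such a mode as $F=f\wedge\omega$. A zero-form $f$ is excluded,
because the field equation makes $F$ exact. The degrees $1,\dots,d$ of
$f$ correspond to $|\deg\omega-m|\le(d-1)/2$. By (\ref{gap}), only one
harmonic form $\omega$ is left. Since $b_m=1$, it is self-dual for every
metric, and we can normalize it so that
\begin{equation}
\int_X\omega\wedge*\omega=\int_X\omega\wedge\omega=1 .
\end{equation}
Substituting $C=c\wedge\omega$ in (\ref{mcs}) gives the same action in
$d$ dimensions, with the same $g$ and $k$. The lowest level consists of
one topologically massive field, whose mass does not depend on the size
or the shape of $X$.

Statement (A) also fixes the statistical transmutation that can be
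inherited from higher dimensions. Take $d=3$ and ask for a unique vacuum,
that is, $G_0=0$. The descendants of the Chern-Simons terms of level $k$
are then exactly
\begin{equation}
\CS(k)^a\times\CS(-k)^b\times\BF_1(k)^c,\qquad a,b,c\ge0 ,
\end{equation}
and those of the BF terms have $a=b=0$. No choice of internal manifold
turns the Cremmer-Scherk term, or any other BF term, into $\CS(k)$ with
$k\ge2$.

Even when there are several vacua, $G_1$ is an orthogonal sum of the
anyons of theories $\CS(\pm t)$ and $\BF_1(t)$. This excludes some
familiar cases. The quantum Hall state at filling $2/5$ \cite{WZ} has
$G_1=\Z_5$ and a generator with $\ell(x,x)=3/5$, while the generators of
$\CS(\pm5)$ have $\ell(x,x)=\pm1/5$. The three-fermion theory has
$G_1=\Z_2^2$, with neither the semions of $\CS(\pm2)$ nor the bosons of
$\BF_1(2)$. Neither theory descends from a single quadratic term, on any
closed oriented manifold of any dimension.

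Two questions at even level are not settled here. We have not realized
block (c) for $d=6,10,14,\dots$, nor the products that contain blocks (d)
or (e) for $d\ge15$, apart from the exact link at $d=15$. In particular,
we do not know whether an exact link of even level exists for $d\ge19$.
It would require a version of (B) in which $2$ is not inverted.

\end{document}
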